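\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{\textbf{Log-periodic extinction profiles of singular solutions to fast diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $u_t=\Delta u^m$ in $\R^n$, $0<m<\frac{n-2}{n}$, with initial data equal to $|x|^{-2/(1-m)}$ times a positive function periodic in $\ln|x|$. All such solutions converge at extinction, in relative error, to radial self-similar solutions if and only if $m\ge\frac{n-2}{n+2}$. Radial solutions do so for every $m$. We classify the limits and identify the generic one. The convergence has a power rate, except in one resonant case where we find the optimal logarithmic rate.
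\end{abstract}

\section{Introduction}

Let $n\ge3$ and $0<m<\frac{n-2}{n}$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:fde}
u_t=\Delta u^m\quad\mbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
which is well posed for locally integrable data by Herrero-Pierre \cite{HP}. Solutions with data in the Marcinkiewicz space $\mathcal M^{n(1-m)/2}(\R^n)$ vanish at a finite time $T^*$; see V\'azquez \cite{Vaz}. The basic example is the singular Barenblatt solution
\[
\mathcal B_T(x,t)=\left(\frac{2m(n-2-nm)}{1-m}\cdot\frac{T-t}{|x|^2}\right)^{\frac1{1-m}}.
\]

For radial data with fast decay, extinction is described by a self-similar solution whose exponents are anomalous, that is, not determined by scaling; see King \cite{King}, Peletier-Zhang \cite{PZ} and Galaktionov-Peletier \cite{GP}. At the Yamabe exponent
\[
m_s=\frac{n-2}{n+2},
\]
del Pino-S\'aez \cite{dPS} removed the symmetry assumption. Data trapped between two Barenblatt solutions were treated in \cite{BBDGV,DS}.

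Jin-Xiong \cite{JX} studied the singular data
\begin{equation}\label{eq:data}
u_0(x)=|x|^{-\frac2{1-m}}f_0\Big(\ln|x|,\frac{x}{|x|}\Big),\qquad f_0(\rho+\ell,\theta)=f_0(\rho,\theta),\qquad 0<\inf f_0\le\sup f_0<\infty.
\end{equation}
For $m=m_s$ and smooth $f_0$, they proved that $u$ approaches a separable solution given by a Fowler solution. They also found separable limits when $f_0$ is independent of $\rho$ and $m\ge\frac{n-3}{n+1}$. Their rate is $|\ln(T^*-t)|^{-\gamma}$ with an unspecified $\gamma>0$. In all these cases the problem reduces to a gradient flow on a closed manifold. That structure is lost when $m\ne m_s$ and $f_0$ depends on $\rho$.

We treat the data \eqref{eq:data} in the whole range of $m$. For $m\neq m_s$ and long periods, the typical limit turns out not to be separable. It is self-similar, with an anomalous exponent that depends on the period.

\subsection{Cylindrical coordinates}
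Throughout the paper,
\[
p=\frac1m,\quad k=p-1,\quad \alpha=\frac2k,\quad \beta=n-2-\alpha>0,\quad a=\beta-\alpha,\quad \mu=\alpha\beta .
\]
Note that $a\le0$ exactly when $m\ge m_s$. Let $\rho=\ln|x|$, $\theta=x/|x|$, and let $\Delta_\Sigma=\pa_\rho^2+\Delta_{\Sn}$ be the Laplacian of $\Sigma_\ell=(\R/\ell\mathbb Z)\times\Sn$. Then $w=|x|^\alpha u^m$ satisfies
\begin{equation}\label{eq:w}
\pa_tw^p=\Delta_\Sigma w+aw_\rho-\mu w\quad\mbox{on }\Sigma_\ell\times(0,T^*).
\end{equation}
Define $v$ and $s$ by
\begin{equation}\label{eq:scaling}
u(x,t)=\mathcal B_{T^*}(x,t)\,v(\rho,\theta,s)^p,\qquad s=\frac1{2m\beta}\ln\frac1{T^*-t}.
\end{equation}
Thus $w=(2m\beta(T^*-t))^{1/k}v$, and
\begin{equation}\label{eq:v}
\pa_sv^p=\Delta_\Sigma v+av_\rho+\mu(v^p-v).
\end{equation}

\subsection{Singular self-similar solutions}
A wave $V(\rho-cs)$ solves \eqref{eq:v} if and only if
\begin{equation}\label{eq:ode}
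V''+(a+cpV^k)V'+\mu(V^p-V)=0,\qquad V>0.
\end{equation}
For each $\rho_0\in\R$, a periodic wave gives the self-similar solution
\begin{equation}\label{eq:selfsimilar}
\mathcal U(x,t)=\mathcal B_{T^*}(x,t)\,V\Big(\ln|x|+\frac{c}{2m\beta}\ln(T^*-t)+\rho_0\Big)^{1/m}.
\end{equation}
For $a=c=0$, the periodic solutions of \eqref{eq:ode} are the Fowler solutions. Their period is monotone in the amplitude; see Miyamoto-Yagasaki \cite{MY} and Benguria-Depassier-Loss \cite{BDL}. For $a\ne0$, the equation is not conservative and $c$ is an unknown. Closed orbits of this kind appear in the work of Bidaut-V\'eron \cite{BV} on the singular $p$-Laplace equation, which is related to \eqref{eq:fde} in the radial case \cite{ISV}. We need to know that they are determined by their period and are nondegenerate, and we have not found this in the literature.

\subsection{Main results}
Set
\[
\ell_*=\frac{2\pi}{\sqrt{k\mu}}=2\pi\sqrt{\frac{1-m}{2(n-2-nm)}}.
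\]

\begin{thm}\label{thm:profiles}
Let $n\ge 3$ and $0<m<\frac{n-2}n$. Equation \eqref{eq:ode} has, for some $c\in\R$, a nonconstant solution of minimal period $L$ if and only if $L>\ell_*$. In that case the speed $c=c_L$ is unique, and the solution $V_L$ is unique up to translation. If $m=m_s$ then $c_L=0$. Otherwise $c_L\neq0$ and $1<-a/c_L<1/m$.
\end{thm}

The $\ell$-periodic profiles $(V,c)$ therefore form the finite list
\[
\cP_\ell=\{(1,0)\}\cup\{(V_{\ell/j},c_{\ell/j}):\ j\in\mathbb N,\ 1\le j<\ell/\ell_*\}.
\]

\begin{thm}\label{thm:main}
Let $n\ge3$, $0<m<\frac{n-2}n$ and $\ell>0$. Let $u$ solve \eqref{eq:fde} with measurable data \eqref{eq:data}, and let $T^*$ be its extinction time. If $m<m_s$, assume that $f_0$ is independent of $\theta$. Then there are $(V,c)\in\cP_\ell$ and $\rho_0\in\R$ such that, with $\mathcal U$ as in \eqref{eq:selfsimilar},
\[
\mathcal R(t):=\sup_{x\ne0}\left|\frac{u(x,t)}{\mathcal U(x,t)}-1\right|\to0\quad\mbox{as }t\to T^*.
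\]
In particular, $\mathcal U=\mathcal B_{T^*}$ if $\ell\le\ell_*$. Moreover:
\begin{itemize}
\item[(i)] If $V\not\equiv1$ or $\ell/\ell_*\notin\mathbb N$, then $\mathcal R(t)=O((T^*-t)^\gamma)$ for some $\gamma=\gamma(n,m,\ell)>0$.
\item[(ii)] If $V\equiv1$ and $\ell/\ell_*\in\mathbb N$, then $\mathcal R(t)=O(|\ln(T^*-t)|^{-1/2})$. For each such $\ell$, this is the exact order of $\mathcal R$ for some smooth radial data.
\end{itemize}
\end{thm}

Each profile in $\cP_\ell$ occurs, since \eqref{eq:selfsimilar} is itself a solution. Only one of them is typical.

\begin{thm}\label{thm:generic}
In Theorem \ref{thm:main}, let $\ell>\ell_*$ and fix an integer $N\ge n+3$. Then $V=V_\ell$ for all $f_0$ outside a meagre subset of the positive functions in $H^N(\Sigma_\ell)$ (of those independent of $\theta$, if $m<m_s$).
\end{thm}

The symmetry assumption for $m<m_s$ cannot be dropped, whatever the period.

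\begin{thm}\label{thm:sharp}
Let $n\ge 3$, $0<m<m_s$ and $\ell>0$. There is a smooth positive $f_0$ on $\Sigma_\ell$ for which the solution of \eqref{eq:fde}, \eqref{eq:data} satisfies, with $e_1=(1,0,\dots,0)$,
\[
\liminf_{t\to T^*}\frac{u(-e_1,t)}{u(e_1,t)}\le\frac12
\qquad\mbox{and}\qquad
\limsup_{t\to T^*}\,\sup_{x\ne0}\frac{u(x,t)}{\mathcal B_{T^*}(x,t)}=\infty .
\]
\end{thm}

\begin{rem}
For $m=m_s$, the convergence in Theorem \ref{thm:main} is \cite[Theorem 1.1]{JX}, and the two kinds of rates correspond to those found by Carlotto-Chodosh-Rubinstein \cite{CCR} for the normalized Yamabe flow. We do not treat non-periodic $f_0$, and we do not determine the concentration profile in Theorem \ref{thm:sharp}.
\end{rem}

Several tools are adapted from earlier work. Reflection arguments give Harnack inequalities at $m=m_s$ in Ye \cite{Ye} and in \cite{dPS,JX}, and they give the symmetry of singular elliptic solutions in Caffarelli-Gidas-Spruck \cite{CGS}. Convergence to rotating waves is classical for semilinear equations on a circle; see Angenent-Fiedler \cite{AF} and Matano \cite{Mat}. We obtain it here from a Lyapunov functional modelled on those of Zelenyak \cite{Zel}, Matano \cite{Mat} and Fiedler, Grotta-Ragazzo and Rocha \cite{FGR}. The main difficulties lie in the nondegeneracy of the waves (Proposition \ref{prop:nondeg}) and in the barrier behind Theorem \ref{thm:sharp} (Lemma \ref{lem:barrier}).

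Section \ref{sec:reform} restates the problem on $\Sigma_\ell$. Theorems \ref{thm:profiles}, \ref{thm:main}, \ref{thm:generic} and \ref{thm:sharp} are proved in Sections \ref{sec:ode}, \ref{sec:main}, \ref{sec:generic} and \ref{sec:super}, respectively.

\section{Reformulation on the product manifold}\label{sec:reform}

Equation \eqref{eq:w} with initial value $f_0^m$ has a solution that is smooth and positive on a maximal interval $(0,T^*)$. Comparison with the spatially constant solutions $(2m\beta(T-t))^{1/k}$ shows that $w$ is bounded, that $T^*<\infty$, and that
\begin{equation}\label{eq:minmax}
\min_{\Sigma_\ell}v(\cdot,s)\le1\le\max_{\Sigma_\ell}v(\cdot,s)\quad\mbox{for all }s.
\end{equation}
Since $\alpha<n-2$ and $\alpha p=\alpha+2<n$, the corresponding $u$ solves \eqref{eq:fde} across the origin, and it is the solution of \cite{HP}. In every case considered below we shall see that $w\to0$ as $t\to T^*$, so $T^*$ is the extinction time.

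For $\Lambda>1$ and $t>t_0$, the solution $\Lambda w(\cdot,t_0+\Lambda^{-k}(t-t_0))$ lies above $w$. Differentiating at $\Lambda=1$ gives the B\'enilan-Crandall inequality \cite{BC}
\begin{equation}\label{eq:BC}
\pa_t\ln w\le\frac1{k(t-t_0)}.
\end{equation}

Suppose that $v$ stays between two positive constants. Then all its derivatives are bounded for large $s$, and its $\omega$-limit set $\Omega$ is nonempty, compact and connected in $C^\infty(\Sigma_\ell)$. Through each point of $\Omega$ there passes a solution of \eqref{eq:v} that lies in $\Omega$ for all $s\in\R$. By \eqref{eq:scaling} it corresponds to a solution of \eqref{eq:w} on $(-\infty,T^*)$, which is nonincreasing in $t$ by \eqref{eq:BC}.

In view of \eqref{eq:scaling}, Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:v}
Under the assumptions of Theorem \ref{thm:main}, there are $(V,c)\in\cP_\ell$ and $\rho_0\in\R$ such that every $C^N(\Sigma_\ell)$ norm of $v(\rho,\theta,s)-V(\rho-cs+\rho_0)$ is $O(e^{-\gamma s})$ in case (i), with $\gamma=\gamma(n,m,\ell)>0$, and $O(s^{-1/2})$ in case (ii). For $\ell=\ell_*$ there is a smooth radial solution with $\|v(\cdot,s)-1\|_{L^\infty}$ comparable to $s^{-1/2}$.
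\end{thm}

\section{Periodic profiles}\label{sec:ode}

Replacing $\rho,a,c$ by $\sqrt\mu\,\rho,\ a/\sqrt\mu,\ c/\sqrt\mu$, we assume in this section that $\mu=1$. We allow any $a\in\R$ and $p>1$. Equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:lienard}
V''+f(V)V'+g(V)=0,\qquad f(v)=a+cpv^k,\quad g(v)=v^p-v .
\end{equation}
Let $G(v)=\int_1^vg$. The reflection $\rho\mapsto-\rho$ reverses the signs of $a$ and $c$, so we may assume $c\ge0$ when convenient. A nonconstant periodic solution has exactly two critical points in a minimal period: a minimum with value $\sigma<1$ and a maximum with value $\sigma^+>1$. We write $V'=q(V)$ on the rising arc and $V'=-r(V)$ on the falling arc. Then $q,r>0$ on $(\sigma,\sigma^+)$, and
\begin{equation}\label{eq:qr}
qq_v=-fq-g,\qquad rr_v=fr-g .
\end{equation}

\subsection{The family of closed orbits}

\begin{lem}\label{lem:apriori}
Let $V$ be a nonconstant periodic solution of \eqref{eq:lienard} and $X=V'/V$. Then either $a=c=0$, or $c\neq0$ and $1<-a/c<p$. Moreover,
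\[
1+cpX>0,\qquad P(X):=1-aX-X^2>0,\qquad V\le C,
\]
where $C$ depends only on $p$ and an upper bound for $|a|$.
\end{lem}

\begin{proof}
Since $f=a+c+cg'$,
\[
\frac{\ud}{\ud\rho}\Big[\frac12(V'+cg)^2+\big(1+c(a+c)\big)G\Big]=-(a+c)V'^2-cg^2 .
\]
Integration over a period shows that $a=0$ if $c=0$, and that $-a/c>1$ otherwise.

Assume $c\ge0$, and put $\gamma=cp$, $\delta=a+\gamma$, $y=\ln V$. Then
\[
y'=X,\qquad X'=P(X)-(1+\gamma X)e^{ky}.
\]
On the line $1+\gamma X=0$ the derivative $X'$ is constant, so a closed orbit cannot meet this line. As $X$ vanishes somewhere, $1+\gamma X>0$. Hence $P(X)>0$ at the extrema of $X$, and so everywhere by concavity. On the rising arc, $X\,\ud X/\ud y\le\max P-e^{ky}$. Integrating from $y=0$ to $y=\ln\sigma^+$ bounds $\sigma^+$.

Finally let $c>0$, and multiply the vector field by $e^{(2-\gamma\delta)y}/(1+\gamma X)$. The divergence of the product is this positive factor times
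\[
-\delta+\frac{\gamma(1-\gamma\delta)X^2}{1+\gamma X}.
\]
If $\delta\le0$, this is positive almost everywhere inside the orbit, contradicting the divergence theorem. Thus $\delta>0$, that is, $-a/c<p$.
\end{proof}

Along a solution $V$, define
\[
\cL\phi=\phi''+(f(V)\phi)'+g'(V)\phi,\qquad E(\rho)=\exp\int_0^\rho f(V).
\]
The next lemma uses ideas from Duff's theory of rotated vector fields \cite{Duff}.

\begin{lem}\label{lem:family}
Fix $a$. For each $\sigma\in(0,1)$ there is exactly one $c=c(\sigma)$ for which the solution of \eqref{eq:lienard} with $V(0)=\sigma$, $V'(0)=0$ is periodic. This solution, the speed $c(\sigma)$ and the minimal period $L(\sigma)$ are smooth in $\sigma$. Furthermore,
\[
\cW:=V'\pa_\sigma V'-V''\pa_\sigma V<0,
\]
and the orbits $\{(V,V')\}$ are strictly nested and smoothly foliate an open annulus $\mathcal O\supset(0,1)\times\{0\}$.
\end{lem}

\begin{proof}
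\emph{Uniqueness.} Suppose that $c_1<c_2$ both give periodic solutions. By \eqref{eq:qr},
\[
(q_1^2-q_2^2)_v=2(f_2q_2-f_1q_1).
\]
The right side is positive near $\sigma$, where $q_1/q_2\to1$, and wherever $q_1=q_2>0$. So $q_1>q_2$ and $\sigma_1^+\ge\sigma_2^+$. In the same way $r_1<r_2$ and $\sigma_1^+\le\sigma_2^+$. The maxima therefore agree, and $q_1/q_2\to1$ at the common maximum. Integrating back from that point gives $q_1<q_2$ nearby, a contradiction.

\emph{Existence.} Let $\mathcal S\subset\R\times(0,1)$ be the set of $(a,\sigma)$ for which a periodic solution exists. It contains $\{0\}\times(0,1)$, with $c=0$. We show that it is open and closed.

Let a dot denote a derivative with respect to the parameters $(\sigma,c)$. Then $\cL V'=0$ and $\cL\dot V=-\dot c\,(V^p)'$, so
\begin{equation}\label{eq:wronskian}
\big[E\,(V'\dot V'-V''\dot V)\big]'=-\dot c\,pV^kV'^2E .
\end{equation}
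Take $\dot\sigma=0$, $\dot c=1$ and integrate over a period. We find that the value of $V$ at its next minimum has a nonzero derivative in $c$. By the implicit function theorem, $\mathcal S$ is open and the dependence on the parameters is smooth.

Let $(a_i,\sigma_i)\in\mathcal S$ converge to $(a,\sigma)\in\R\times(0,1)$. By Lemma \ref{lem:apriori}, along a subsequence $c_i\to c$, and $V_i$ converges locally to a bounded nonconstant solution $V\ge\sigma$. If the periods are bounded, then $V$ is periodic. Otherwise $V$ is monotone on a half-line, along which $(V,V')\to(1,0)$. The characteristic polynomial at $(1,0)$ is $\lda^2+f(1)\lda+k$. Its roots are real, because $V$ does not oscillate, and they have the same sign. So $(1,0)$ is a hyperbolic attractor in that direction of $\rho$. It then attracts $(V_i,V_i')$ for large $i$, which is absurd. Hence $\mathcal S=\R\times(0,1)$.

\emph{Foliation.} We have $\cW(0)=\cW(L)=g(\sigma)<0$, and $E\cW$ is monotone by \eqref{eq:wronskian}. So $\cW<0$. The orbits are thus simple closed curves moving with nowhere vanishing normal velocity, which gives the last assertion.
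\end{proof}

\subsection{Nondegeneracy}

The function $H=2G/g$ is smooth on $(0,\infty)$ and has the sign of $v-1$. Part (i) of the next lemma is a condition of the type used by Chicone \cite{Chi} for conservative equations. Part (ii) will handle the damping.

\begin{lem}\label{lem:calculus}
Let $\kappa=p/(3k)$.
\begin{itemize}
\item[(i)] For $v\ne1$ we have $1-H'<\kappa g$ and $1+\kappa g>0$.
\item[(ii)] If $c>0$ and $1<-a/c<p$, then $\omega=f-(Hf)'$ satisfies $(v^{-k}\omega)'<0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $y=\ln v$, $B=k/2$ and $A=1+B$. Then
\[
H=v-\frac BA\,h,\qquad h=\frac{v^{k+2}-1}{g}=\frac{\sinh Ay}{\sinh By}.
\]

(i) The function $h_y\sinh^2By$ vanishes at $y=0$ and has derivative $p\sinh Ay\sinh By$. We apply Cauchy's mean value theorem to its quotient by $\sinh^3By$. For some $\eta$ between $0$ and $y$,
\[
\frac{1-H'}{g}=\frac B{2A}\,e^{-(2+B)y}\frac{h_y}{\sinh By}=\kappa\,e^{-(2+B)y}\,\frac{k\sinh A\eta}{A\sinh k\eta}.
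\]
Since $\ln(\sinh x/x)$ is $1$-Lipschitz, the logarithm of the last fraction has absolute value at most $|A-k||\eta|<(2+B)|y|$. So $(1-H')/g-\kappa$ has the sign of $-y$, which is the first claim. The second follows from $g\ge-k/p$.

(ii) Let $\gamma=cp$ and $\delta=a+\gamma$, so that $0<\delta<\gamma k/p$. Let $Y=v^k$ and $j=vh=(v^{k+2}-1)/(Y-1)$. Since $hf=\delta h+\gamma(v^p-v^{-1})$,
\[
v^{-k}\omega=\mbox{const}+\frac BA\,v^{-k-2}\big(\delta(j_y-j)+\gamma\big).
\]
With $J=(k+2)j-j_y$, it follows that
\[
\pa_y(v^{-k}\omega)=\frac BA\,v^{-k-2}\big[\delta(J-J_y)-(k+2)\gamma\big].
\]
Recall that $\alpha=2/k$, and write $M=1-\tau+\tau Y$. Direct computation and Taylor's formula give
\[
J=k\,\frac{Y^{2+\alpha}-1-(2+\alpha)(Y-1)}{(Y-1)^2}=\frac{p(k+2)}k\int_0^12(1-\tau)M^\alpha\,\ud\tau .
\]
Hence $J-J_y=\frac{p(k+2)}kI$, where
\[
I=\int_0^12(1-\tau)M^{\alpha-1}(1-\tau-\tau Y)\,\ud\tau .
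\]
It suffices to show that $I\le1$. If $Y\le1$, or if $Y\ge1$ and $\alpha\le1$, then $M^{\alpha-1}(1-\tau-\tau Y)\le1$ and we are done. If $Y\ge1$ and $\alpha\ge1$, we use $1-\tau-\tau Y\le(1-2\tau)M$ to get
\[
I\le\frac13+\int_0^12\tau(1-\tau)(1-2\tau)\frac{M^\alpha-1}{\tau}\,\ud\tau\le\frac13 .
\]
The last step holds because $(M^\alpha-1)/\tau$ is nondecreasing in $\tau$.
\end{proof}

\begin{prop}\label{prop:nondeg}
Let $V$ be a nonconstant solution of \eqref{eq:lienard} with minimal period $L$, and let $j\ge1$ be an integer. Among $jL$-periodic functions, the kernel of $\cL$ is spanned by $V'$, and the equation $\cL\phi=(V^p)'$ has no solution.
\end{prop}

\begin{proof}
We claim that no nonzero $L$-periodic solution of the adjoint equation
\begin{equation}\label{eq:adjoint}
\psi''-f(V)\psi'+g'(V)\psi=0
\end{equation}
satisfies $\int_0^L\psi V^kV'=0$. Granting the claim, the periodic kernel of the adjoint is one-dimensional, and the case $j=1$ follows from the Fredholm alternative. The monodromy matrix of $\cL$ has the positive eigenvalues $1$ and $1/E(L)$, so every $jL$-periodic element of the kernel is $L$-periodic. Testing with the same $\psi$ gives the non-solvability for every $j$.

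Suppose that $\psi$ violates the claim. The quantity $V'\psi'+g\psi$ is constant along any solution of \eqref{eq:adjoint}. It vanishes only for multiples of the solution $EV'$, and $\int_0^L EV^kV'^2>0$. So we may normalize
\begin{equation}\label{eq:first}
V'\psi'+g\psi=1 .
\end{equation}
From \eqref{eq:lienard}, \eqref{eq:adjoint}, \eqref{eq:first} and $(Hg)'=2g$ we get
\[
\frac{\ud}{\ud\rho}(\psi V')=1-2g\psi-fV'\psi,\qquad \frac{\ud}{\ud\rho}\big[H(\psi'-f\psi)\big]=H'-2g\psi-(Hf)'V'\psi .
\]
Therefore
\begin{equation}\label{eq:identity}
\frac{\ud Q}{\ud\rho}=1-H'(V)-\omega(V)V'\psi,\qquad Q:=\psi V'-H(\psi'-f\psi).
\end{equation}
If $c=0$, then $f=\omega=0$, and we obtain the contradiction $0=\int_0^L(1-H')<\kappa\int_0^Lg=0$. From now on let $c>0$.

\emph{Step 1: comparison of the two arcs.} Let $V(0)=V(L)=\sigma$ and $V(\rho_+)=\sigma^+$ with $0<\rho_+<L$. By \eqref{eq:qr}, $(q^2-r^2)_v=-2f(q+r)$. The function $q^2-r^2$ vanishes at $\sigma$ and $\sigma^+$, and $f$ is strictly increasing. Hence
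\begin{equation}\label{eq:q>r}
q>r\quad\mbox{on }(\sigma,\sigma^+),\qquad f(\sigma^+)>0 .
\end{equation}
Let $\rho_1(v)\le\rho_+\le\rho_2(v)$ be the points of $[0,L]$ where $V=v$, and set
\[
D(v)=\psi(\rho_1(v))-\psi(\rho_2(v)),\qquad R(v)=\int_v^{\sigma^+}\eta^kD(\eta)\,\ud\eta .
\]
Our assumption says that $R(\sigma)=0$. Let $R_1$ be the analogous function for $EV'$. It is positive on $[\sigma,\sigma^+)$, and $R/R_1$ extends continuously to $\sigma^+$ with the value $\psi'(\rho_+)/(EV')'(\rho_+)$.

Let $\lda\ge0$ be the maximum of $R/R_1$, attained at $v_0$. We take $v_0=\sigma$ if $\lda=0$. Replace $\psi$ on $[0,L]$ by $\psi-\lda EV'$. Then \eqref{eq:adjoint}--\eqref{eq:identity} still hold, $R\le0$, $R(v_0)=0$, and one of the following occurs:
\begin{itemize}
\item[(a)] $v_0=\sigma^+$ and $\psi'(\rho_+)=0$;
\item[(b)] $v_0=\sigma$ and $\psi$ is periodic;
\item[(c)] $\sigma<v_0<\sigma^+$, $D(v_0)=0$ and $D'(v_0)\ge0$.
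\end{itemize}

\emph{Step 2: case (a).} At $\rho_+$ we have
\[
V''=-g,\quad V'''=fg,\quad\psi=1/g,\quad\psi''=-g'/g,\quad\psi'''=-fg'/g .
\]
So the first two derivatives of $\psi-(g'/g^2)(\sigma^+)V$ vanish there, and the third equals $-2fg'/g<0$. This function is strictly decreasing near $\rho_+$. Thus $D>0$ just below $\sigma^+$, contradicting $R\le0$.

\emph{Step 3: case (b).} In cases (b) and (c), Lemma \ref{lem:calculus}(ii) gives
\[
\int_{v_0}^{\sigma^+}\omega D\,\ud v=\int_{v_0}^{\sigma^+}(v^{-k}\omega)'R\,\ud v\ge0 .
\]
From here on $\rho_1,\rho_2,q,r$ are evaluated at $v_0$. By \eqref{eq:lienard}, $\int_{\rho_1}^{\rho_2}g(V)=q+r$. Integrating \eqref{eq:identity} and using Lemma \ref{lem:calculus}(i), we obtain
\begin{equation}\label{eq:Q}
Q(\rho_2)-Q(\rho_1)<\kappa(q+r).
\end{equation}
In case (b) both sides are zero, a contradiction.

\emph{Step 4: case (c).} Let $\psi_0=\psi(\rho_1)=\psi(\rho_2)$. By \eqref{eq:first},
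\[
D'(v_0)=\big(1-g(v_0)\psi_0\big)(q^{-2}-r^{-2}).
\]
So \eqref{eq:q>r} gives $g(v_0)\psi_0\ge1$. In particular $v_0\ne1$.

Suppose that $v_0>1$. On either arc, $\chi=g\psi-1=-V'\psi'$ satisfies, as a function of $v$,
\[
\chi_v=\frac{g'}g(1+\chi)-\frac{g}{V'^2}\chi .
\]
As $\chi(v_0)\ge0$ and $g'/g>0$, it follows that $\chi>0$ on $(v_0,\sigma^+)$. Then $\psi$ has a local minimum at $\rho_+$. But $\psi'(\rho_+)=0$ implies $\psi''(\rho_+)=-g'/g<0$, a contradiction.

Hence $v_0<1$. Then $H(v_0)<0$, and $\psi_0\le1/g(v_0)<-\kappa$ by Lemma \ref{lem:calculus}(i). Using \eqref{eq:first} once more,
\[
Q(\rho_2)-Q(\rho_1)=-\psi_0(q+r)+H(v_0)\big(1-g(v_0)\psi_0\big)\Big(\frac1q+\frac1r\Big)>\kappa(q+r).
\]
This contradicts \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
Suppose that $L'(\sigma)=0$. Then $\pa_\sigma V$ is periodic, and $\cL\pa_\sigma V=-c'(\sigma)(V^p)'$. By Proposition \ref{prop:nondeg}, $c'(\sigma)=0$ and $\pa_\sigma V$ is a multiple of $V'$. This is false at $\rho=0$. So $L'$ never vanishes.

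Since $|V'/V|\le C$ and $\sigma^+>1$, we have $L\to\infty$ as $\sigma\to0$. Thus $L$ is decreasing. As $\sigma\to1$, both $L$ and $c$ stay bounded, so $V\to1$ uniformly. The identity $\int_0^Lf(V)V'^2=0$ then gives $a+cp\to0$. Hence $(V-1)/(1-\sigma)\to-\cos(\sqrt k\rho)$ in $C^2_{loc}$, and $L\to2\pi/\sqrt k$. So $L$ is a diffeomorphism of $(0,1)$ onto $(2\pi/\sqrt k,\infty)$. The theorem now follows from Lemmas \ref{lem:apriori} and \ref{lem:family} on undoing the normalization.
\end{proof}

For later use we record Lemma \ref{lem:apriori} in the variables of \eqref{eq:ode}:
\begin{equation}\label{eq:signs}
-\beta<V'/V<\alpha,\qquad \mu V^p+c(V^p)'>0 .
\end{equation}

\section{Critical, subcritical and radial cases}\label{sec:main}

Here we prove Theorem \ref{thm:v}. When $m<m_s$, all functions in this section and the next are taken to be independent of $\theta$.

\subsection{Uniform bounds}

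Call a function $Z$ on $\R^n\setminus\{0\}$ \emph{periodic} if $Z(x)=e^{\alpha\ell}Z(e^\ell x)$, that is, if $|x|^\alpha Z$ is a function on $\Sigma_\ell$. The function $W=u^m$ is periodic and solves $\pa_tW^p=\Delta W$. Its Kelvin transform is
\[
W_{x,\lda}(y)=\Big(\frac\lda{|y-x|}\Big)^{n-2}W(y^*),\qquad y^*=x+\frac{\lda^2(y-x)}{|y-x|^2}.
\]
Let $0<\va<1$. We say that a positive periodic $C^1$ function $W$ has \emph{property $(K_\va)$} if
\[
W_{x,\lda}(y)\le W(y)\quad\mbox{whenever }x,y\ne0\mbox{ and }|y-x|>\lda=\va|x| .
\]
Taking the normal derivative on the sphere, we then have
\begin{equation}\label{eq:normal}
n-2+2(y-x)\cdot\nabla\ln W(y)\ge0\quad\mbox{whenever }|y-x|=\va|x| .
\end{equation}
We call the property \emph{strict} if both inequalities are strict. Three facts will be used.

First, given $y\ne0$ and $\theta\in\Sn$, there is $\lda\ge\va|y|/2$ with $\lda=\va|y-\lda\theta|$. So \eqref{eq:normal} implies
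\begin{equation}\label{eq:gradient}
|y|\,|\nabla\ln W(y)|\le(n-2)/\va .
\end{equation}

Second, $(K_\va)$ is a closed condition on $(|x|^\alpha W,\va)\in C^1(\Sigma_\ell)\times(0,1)$, and the strict property is an open one. Indeed, by periodicity $x$ may be confined to a compact set. Since $0<\alpha<n-2$, the ratio $W_{x,\lda}/W$ tends to $0$ as $y\to0$ or $y\to\infty$, locally uniformly in the parameters. Near the sphere one uses the strict form of \eqref{eq:normal}, and the remaining region is compact.

Third, every positive periodic $C^1$ function has the strict property for small $\va$. Let $1\le|x|\le e^\ell$. There is $r_0>0$ such that $\pa_r(r^{(n-2)/2}W(x+r\theta))>0$ for $0<r\le r_0$, and this settles the region $|y-x|\le r_0$. Elsewhere $W_{x,\lda}(y)\le C\lda^{n-2}|y-x|^{2-n}<W(y)$ if $\lda$ is small.

For $m>m_s$ the equation is not conformally invariant. We absorb the resulting error by letting the spheres shrink.

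\begin{lem}\label{lem:spheres}
Let $m\ge m_s$ and $K\ge0$, and let $\va(t)=\va_1e^{-4K(t-t_1)}$ with $0<\va_1<1$. Let $W$ be a smooth positive periodic solution of $\pa_tW^p=\Delta W$ on $[t_1,t_2]$ with $\pa_t\ln W\le K$. If $W(\cdot,t)$ has property $(K_{\va(t)})$ for all $t\in[t_1,t_2]$, then the property is strict for $t\in(t_1,t_2]$.
\end{lem}

\begin{proof}
Fix $x\ne0$. Put $\lda=\va(t)|x|$, $\vartheta=\lda/|y-x|<1$ and $\tau=n+2-p(n-2)\in[0,2)$. A direct computation gives
\[
\pa_tW_{x,\lda}^p-\Delta W_{x,\lda}=pW_{x,\lda}^p\Big\{(1-\vartheta^\tau)(\pa_t\ln W)(y^*)-4K\big[n-2+2(y^*-x)\cdot\nabla\ln W(y^*)\big]\Big\}.
\]
Write $y^*=x+r\theta$, where $r=\vartheta\lda$. Choose $d>0$ with $r+d=\va|x-d\theta|$. Then $r+d\ge\lda-d$, so $d\ge(\lda-r)/2$. Apply \eqref{eq:normal} at $y^*$ with center $x-d\theta$. It shows that the square bracket is at least
\[
(n-2)\frac d{r+d}\ge(n-2)\frac{\lda-r}{\lda+r}\ge\frac{1-\vartheta}2 .
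\]
As $0\le1-\vartheta^\tau\le2(1-\vartheta)$, the function $W_{x,\lda}$ is a subsolution outside the sphere. The difference $W-W_{x,\lda}$ is nonnegative, vanishes on the sphere, and is positive near $y=0$ at every time. The strong maximum principle and the Hopf lemma finish the proof.
\end{proof}

\begin{prop}\label{prop:bounds}
Under the assumptions of Theorem \ref{thm:main}, $1/C\le v\le C$ for large $s$. Every element of the $\omega$-limit set $\Omega$ is independent of $\theta$.
\end{prop}

\begin{proof}
Let $t_1=T^*/2$. By \eqref{eq:BC}, $\pa_t\ln w\le K$ on $[t_1,T^*)$ for some $K>0$. We claim that $|\nabla\ln w|\le C$ on this interval. In the radial case, $X=w_\rho/w$ satisfies
\[
X_\rho+X^2+aX-\mu=pw^k\pa_t\ln w\le C,
\]
and evaluation at the extrema of $X$ proves the claim. If $m\ge m_s$, choose $\va_1$ so that $W(\cdot,t_1)$ has the strict property $(K_{\va_1})$. By Lemma \ref{lem:spheres}, the strict property $(K_{\va(t)})$ has no first time of failure. Since $\va(T^*)>0$, \eqref{eq:gradient} proves the claim. The bounds on $v$ now follow from \eqref{eq:minmax}.

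Let $m\ge m_s$. Consider the set of $\va\in(0,1)$ such that $|x|^{-\alpha}\bar v$ has property $(K_\va)$ for all $\bar v\in\Omega$. This set is closed in $(0,1)$ and contains $\va(T^*)$. By Section \ref{sec:reform}, Lemma \ref{lem:spheres} applies with $K=0$ to the solutions lying in $\Omega$. So the property is strict on the compact set $\Omega$, and our set is also open. It is therefore all of $(0,1)$.

Take $x=R\theta$ and $\lda=R-d$. Let $R\to\infty$ and then $d\downarrow0$. We find that on $\{y\cdot\theta<0\}$ the function $|y|^{-\alpha}\bar v$ is at least its reflection in the plane $y\cdot\theta=0$. As $\theta$ is arbitrary, it is radial.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:lasalle}
There is $(V,c)\in\cP_\ell$ such that $\Omega$ consists of translates of $V$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:family} in the variables of \eqref{eq:ode}, and regard $\sigma$, $c=c(\sigma)$ and $\cW<0$ as smooth functions of $(v,q)\in\mathcal O$. Put
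\[
F(v,q)=(a+cpv^k)q+\mu(v^p-v).
\]
Differentiating $\sigma(V,V')=\sigma$ in $\rho$ and in $\sigma$ gives $\nabla\sigma=(F,q)/\cW$. For $0\le\eta\in C_c^\infty(0,1)$, define
\[
\varrho=-\frac{\eta(\sigma)}{\cW},\qquad \mathcal H=\int_\sigma^1\eta,\qquad \mathcal J=\int_\sigma^1c\,\eta .
\]
These functions extend smoothly to the half-plane $v>0$, with $\varrho=0$ outside $\mathcal O$, and
\begin{equation}\label{eq:HJ}
\nabla\mathcal H=\varrho\,(F,q),\qquad\nabla\mathcal J=c\varrho\,(F,q).
\end{equation}
By summing over a sequence of such $\eta$ with rapidly decreasing weights, we obtain smooth $\varrho,\mathcal H,\mathcal J$ satisfying \eqref{eq:HJ}, with $\varrho>0$ on $\mathcal O$ and $\varrho=0$ elsewhere. Let
\[
\Lambda(v,q)=\int_0^q(q-\tilde q)\varrho(v,\tilde q)\,\ud\tilde q-\mathcal H(v,0),\qquad \mathcal E(v)=\int_0^\ell\Lambda(v,v_\rho)\,\ud\rho .
\]
Then $\Lambda_{qq}=\varrho$ and $q\Lambda_q-\Lambda=\mathcal H$. With $\mathcal N=v_{\rho\rho}+F(v,v_\rho)$, we get from \eqref{eq:HJ} that
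\[
\pa_\rho\Lambda_q-\Lambda_v=\varrho\mathcal N,\qquad\pa_\rho\mathcal J=cv_\rho\varrho\mathcal N .
\]
For a radial solution of \eqref{eq:v}, $\mathcal N=pv^k(v_s+cv_\rho)$ wherever $\varrho>0$. Since $\int_0^\ell\pa_\rho\mathcal J=0$,
\begin{equation}\label{eq:lyapunov}
\frac{\ud}{\ud s}\mathcal E(v)=-\int_0^\ell\varrho\mathcal N(v_s+cv_\rho)\,\ud\rho=-\int_0^\ell\frac{\varrho\mathcal N^2}{pv^k}\,\ud\rho=:-\mathcal D(v).
\end{equation}

Suppose that $\bar v\in\Omega$ and $\mathcal D(\bar v)=0$. If $\min\bar v\ge1$, then $\bar v\equiv1$ by \eqref{eq:minmax} and the strong maximum principle. If $\min\bar v<1$, the curve $(\bar v,\bar v_\rho)$ meets $\mathcal O$. While it is in $\mathcal O$ we have $\mathcal N=0$, so $\sigma$ is constant along it. The curve therefore stays on one closed orbit, and $\bar v$ solves \eqref{eq:ode}. In both cases $\bar v$ is a translate of a profile in $\cP_\ell$. In particular, $\mathcal E$ takes finitely many values on $\Omega\cap\{\mathcal D=0\}$.

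Return to the given solution $v$, and let $\langle v\rangle$ be its mean over $\Sn$. The distance from $v(\cdot,s)$ to $\Omega$ tends to zero in every $C^N$, and $\Omega$ consists of radial functions. So \eqref{eq:lyapunov} gives
\[
\frac{\ud}{\ud s}\mathcal E(\langle v\rangle)=-\mathcal D(\langle v\rangle)+o(1).
\]
Suppose that $\mathcal E(\langle v\rangle)$ has no limit. Then each value strictly between its lower and upper limits is taken along a sequence $s_i\to\infty$ at which the derivative is nonnegative. Each such value is thus taken on $\Omega\cap\{\mathcal D=0\}$, which is impossible. Hence $\mathcal E$ is constant on $\Omega$, and $\mathcal D=0$ on $\Omega$ by invariance. As $\Omega$ is connected and $\cP_\ell$ is finite, the proposition follows.
\end{proof}

In the frame moving with speed $c$, the linearization of \eqref{eq:v} at $V$ is
\[
\cA=\frac{\cL+\Delta_{\Sn}}{pV^k},\qquad \cL\phi=\phi_{\rho\rho}+a\phi_\rho-\mu\phi+(c\pa_\rho+\mu)(pV^k\phi).
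\]
This operator has compact resolvent and generates an analytic semigroup on $L^2(\Sigma_\ell)$.

\begin{lem}\label{lem:spectrum}
Let $(V,c)\in\cP_\ell$. If $V\not\equiv1$, the only eigenvalue of $\cA$ on the imaginary axis is $0$, and it is algebraically simple with eigenfunction $V'$. If $V\equiv1$, there are eigenvalues on the imaginary axis only when $\ell/\ell_*\in\mathbb N$, and the corresponding eigenfunctions are $e^{\pm2\pi i\rho/\ell_*}$.
\end{lem}

\begin{proof}
Decompose into spherical harmonics. Then $-\Delta_{\Sn}$ is replaced by a number $\nu$, with $\nu=0$ or $\nu\ge n-1$. By our convention, the second case arises only when $a\le0$.

For $V\equiv1$, the eigenvalues are $m(k\mu-\xi^2-\nu+ia\xi)$ with $\xi\in\frac{2\pi}\ell\mathbb Z$. When $a\le0$ we have $k\mu=2\beta\le n-2$, and the assertion follows.

Let $V\not\equiv1$ and $\nu=0$. The eigenvalue $0$ is algebraically simple by Proposition \ref{prop:nondeg}. A nonzero imaginary eigenvalue would give, together with $V'$, a three-dimensional space of real time-periodic solutions of $\phi_s=\cA\phi$ on the circle. Some nonzero member would have a multiple zero at $(\rho,s)=(0,0)$. By Angenent's theorem \cite{Ang}, the number of zeros of a nonzero solution is finite and nonincreasing, and it drops at a multiple zero. This contradicts periodicity in time.

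Let $V\not\equiv1$ and $\nu\ge n-1$. By \eqref{eq:signs}, the functions
\[
Z=\mu V^p+c(V^p)',\qquad\phi_-=\alpha V-V',\qquad\phi_+=\beta V+V'
\]
are positive. Equation \eqref{eq:ode} gives $\cL V=kZ$, $\cL V'=0$, $\phi_-'=Z-\beta\phi_-$ and $\phi_+'=\alpha\phi_+-Z$. Therefore
\[
\frac{\cL(e^{-\rho}\phi_-)}{e^{-\rho}\phi_-}=n-1-cpV^k,\qquad
\frac{\cL(e^{\rho}\phi_+)}{e^{\rho}\phi_+}=n-1+cpV^k+\frac{kaZ}{\phi_+}.
\]
The geometric mean $\phi_0=\sqrt{\phi_-\phi_+}$ is periodic, and
\[
\frac{\cL\phi_0}{\phi_0}=n-1+\frac{kaZ}{2\phi_+}-\Big(1+\frac12\Big(\ln\frac{\phi_+}{\phi_-}\Big)'\Big)^2 .
\]
The right side is at most $n-1$, and it is not identically $n-1$. So the principal periodic eigenvalue of $(pV^k)^{-1}(\cL-\nu)$ is negative. It bounds the real parts of all the other eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:v}]
Let $(V,c)$ be given by Proposition \ref{prop:lasalle}, and write $\|\cdot\|$ for the $L^2$ norm. The difference between $v$ and a wave solves a linear parabolic equation with smooth bounded coefficients. So it suffices to prove the rates in $L^2$. For functions bounded in every $C^N$ we use the interpolation inequality
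\begin{equation}\label{eq:interp}
\|\phi\|_{C^2}\le C\|\phi\|^{5/6}.
\end{equation}

\emph{Case (i).} We use the usual argument for normally hyperbolic equilibria; compare \cite{PSZ}. Let $V\not\equiv1$, and let $\Pi$ be the spectral projection of $\cA$ onto $\R V'$. For large $s$, the implicit function theorem gives a $C^1$ function $\vartheta(s)$ such that
\[
\phi=v(\rho+cs+\vartheta(s),\theta,s)-V(\rho)
\]
satisfies $\Pi\phi=0$ and $\phi\to0$. Its equation is
\[
\phi_s=\cA\phi+\vartheta'(V'+\phi_\rho)+O(\|\phi\|_{C^2}^2).
\]
Applying $\Pi$ and \eqref{eq:interp}, we get $|\vartheta'|+\|\phi_s-\cA\phi\|\le C\|\phi\|^{5/3}$. If $V\equiv1$, the same holds with $\Pi=0$ and $\vartheta=0$.

By Lemma \ref{lem:spectrum}, $e^{s\cA}$ has an exponential dichotomy on $\ker\Pi$, with some exponent $\gamma_0>0$. Let $M(s_0)=\sup_{s\ge s_0}\|\phi(s)\|$. Integrating the stable part from $s_0$ and the unstable part from $+\infty$ gives
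\[
M(s_0+s_1)\le Ce^{-\gamma_0s_1}M(s_0)+C'M(s_0)^{5/3},
\]
where $C$ depends only on $\cA$. Fix $s_1$ with $Ce^{-\gamma_0s_1}\le1/4$. Then $M(s_0+s_1)\le M(s_0)/2$ for large $s_0$. So $\phi$ and $\vartheta'$ decay exponentially, which proves (i) with $\rho_0=-\lim\vartheta$.

\emph{Case (ii).} Rescale $\rho$, $s$, $a$ and the sphere so that $\mu=1$. Let $\mathcal Q=\Delta_\Sigma+a\pa_\rho-1$ and $\varphi=v^p-1$. Then $\varphi\to0$, and
\[
\varphi_s=\cA\varphi+\mathcal Q\Big(\tbinom m2\varphi^2+\tbinom m3\varphi^3+\cdots\Big),\qquad\cA=1+m\mathcal Q .
\]
The operator $\cA$ is normal. Put $b=a\sqrt k$. On $e^{ij\sqrt k\rho}$, the operator $\mathcal Q$ acts as multiplication by $Q_j=-1-j^2k+ijb$. Write
\[
\varphi=2\operatorname{Re}\big(ze^{i\sqrt k\rho}\big)-m|z|^2-\frac m3\operatorname{Re}\big(Q_2z^2e^{2i\sqrt k\rho}\big)+\Phi,\qquad\Phi\perp e^{\pm i\sqrt k\rho}.
\]
The two quadratic terms are chosen to cancel the terms of order $|z|^2$ in the equation for $\Phi$. Substituting, and using \eqref{eq:interp} and Young's inequality, we find
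\begin{align}
z'&=imbz+\frac{m^3k}{3}(k+4+ib)(-p+ib)|z|^2z+O\big(|z|^4+|z|\|\Phi\|+\|\Phi\|^2\big),\label{eq:z}\\
\|\Phi_s-\cA\Phi\|&\le C\big(|z|^3+|z|\|\Phi\|_{C^2}+\|\Phi\|_{C^2}^2\big)\le C\big(|z|^3+\|\Phi\|^{5/4}\big).\nonumber
\end{align}
The cubic coefficient has real part $-\Gamma$, where
\[
\Gamma=\frac{m^3k}3\big(p(k+4)+b^2\big)>0 .
\]
Let $\Phi^-$ and $\Phi^+$ be the stable and unstable parts of $\Phi$. For $j=1,2$, set
\[
\mathcal G_j=|z|^2+M_0\big(\|\Phi^-\|^2-j\|\Phi^+\|^2\big).
\]
If the constant $M_0$ is large, the two estimates above give $\mathcal G_j'\le-\Gamma|z|^4-\|\Phi\|^2$ for large $s$. As $\mathcal G_2\to0$, we have $\mathcal G_2\ge0$. This makes $\mathcal G_1$ comparable to $|z|^2+\|\Phi\|^2$. Hence $\mathcal G_1'\le-\mathcal G_1^2/C$, and $\|\varphi\|^2\le C\mathcal G_1\le C/s$.

Finally, consider radial solutions with $\ell=\ell_*$. The center manifold theorem for quasilinear equations \cite[Chapter 2]{HI} gives a locally invariant two-dimensional $C^3$ manifold tangent to the modes $e^{\pm i\sqrt k\rho}$. Invariance determines its quadratic Taylor polynomial, which is the one displayed above. So $\Phi=O(|z|^3)$ on it, and \eqref{eq:z} becomes $(|z|^2)'=-2\Gamma|z|^4+O(|z|^5)$. Each small nonzero solution on this manifold therefore exists for all large $s$ and satisfies $|z|\sim(2\Gamma s)^{-1/2}$.
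\end{proof}

This also proves Theorem \ref{thm:main}. For the optimality in (ii), note that the last solution is $\ell$-periodic whenever $\ell/\ell_*\in\mathbb N$.

\section{Generic initial data}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $(V,c)\in\cP_\ell$ with $V\ne V_\ell$. We first show that $\cA$ has at least three eigenvalues with positive real part, counted with multiplicity. For $V\equiv1$, the frequencies $0$ and $\pm2\pi/\ell$ provide them. For $V=V_{\ell/j}$ with $j\ge2$, consider the linearization at $V_L$ on radial $jL$-periodic functions, for $\ell_*<L\le\ell/j$. By Lemma \ref{lem:spectrum}, the number of eigenvalues with positive real part does not depend on $L$. As $L\to\ell_*$, the operator tends to $m(\pa_\rho^2+k\mu)$ on a circle of length $j\ell_*$, by the proof of Theorem \ref{thm:profiles}. This limit has $2j-1\ge3$ positive eigenvalues.

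In the moving frame, the time-one map of \eqref{eq:v} is smooth near its fixed point $V$ in $H^N$, with compact derivative $e^{\cA}$. By the center-stable manifold theorem \cite[Section 5]{HPS}, the points whose forward orbits stay in a small neighborhood $\mathcal V$ of $V$ lie on a $C^1$ graph of codimension at least three. So there is a $C^1$ submersion $\Psi:\mathcal V\to\R^3$ that vanishes at all these points.

Suppose that $f_0$ has the profile $V$. Then for some rational $t\in(0,T^*)$ and some $(\Lambda,\vartheta)\in(0,\infty)\times\R$,
\[
\Psi_t(f_0,\Lambda,\vartheta):=\Psi\big(\Lambda w(\cdot+\vartheta,\cdot,t)\big)=0 .
\]
For fixed $t$, parabolic regularity shows that $\Psi_t$ is a $C^1$ map on an open subset of $H^N\times\R^2$. The derivative of $f_0\mapsto w(\cdot,t)$ has dense range, by backward uniqueness for the adjoint of the linearized equation. So $\Psi_t$ is a submersion, and its zero set is a separable $C^1$ manifold of codimension three. The projection of this manifold to $H^N$ is a Fredholm map of index $-1$. Its image is meagre by the Sard-Smale theorem. We conclude by taking the union over rational $t$ and over the finitely many $V$.
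\end{proof}

\section{Supercritical cases}\label{sec:super}

Now let $m<m_s$, so that $\tau:=p(n-2)-(n+2)>0$. In this range, the Kelvin transform of a solution that decreases in time is a supersolution outside the sphere. It cannot lie above a periodic function, so we modify it and make it periodic. We work with the potential of $u$, and use the word periodic as in Section \ref{sec:main}.

\subsection{A barrier}

Let $\mathsf G$ denote the Green function and the Green operator of the unit ball $B_1$. Let $\mathsf P$ denote harmonic extension from $\pa B_1$. For $0<\delta<1/16$, put
\[
\chi(z)=\min\{1,(|z|/\delta-1)_+\}^{n-2},\qquad\varrho(z)=\kappa_0\delta^{-n}\min\{1,(3-|z|/\delta)_+\}.
\]
We fix $\kappa_0=\kappa_0(n)>0$ so small that
\begin{equation}\label{eq:green}
\mathsf G\varrho\le\mathsf G(\cdot,z')\quad\mbox{in }B_1,\quad\mbox{for all }|z'|\le2\delta .
\end{equation}
This is possible because $\mathsf G\varrho\le C\kappa_0\delta^{2-n}$ and $\mathsf G(\cdot,z')\ge\delta^{2-n}/C$ on $\overline B_{3\delta}$, while the maximum principle applies outside that ball.

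Below, $\lda$ is small in terms of $\delta$ and $\ell$. Constants $C$ depend only on $n,p,\ell$, and constants $C_\delta$ may also depend on $\delta$. For a smooth periodic function $Z$, define
\[
\hat Z(z)=Z(e_1+\lda z),\qquad \nu=-\Delta\hat Z,\qquad M=\int_{B_1}(1-\chi)\nu,\qquad \cK Z=\mathsf P\hat Z+\mathsf G(\chi\nu+M\varrho).
\]
Let $\mathcal X=\R^n\setminus\big(\{0\}\cup\bigcup_{j\in\mathbb Z}e^{j\ell}B_\lda(e_1)\big)$. For $x\in\mathcal X$, write $z=\lda(x-e_1)/|x-e_1|^2$ and
\[
S_0(x)=|z|^{n-2}\cK Z(z),\qquad S(x)=\sum_{j\in\mathbb Z}e^{j\alpha\ell}S_0(e^{j\ell}x).
\]
The series converges because $0<\alpha<n-2$. Note that
\begin{equation}\label{eq:S0}
-\Delta S_0=\lda^{-2}|z|^{n+2}(\chi\nu+M\varrho)(z).
\end{equation}
Let $\cT_\lda Z$ be the periodic function on $\mathcal X$ with
\[
\Delta\cT_\lda Z=\Delta S\quad\mbox{in }\mathcal X,\qquad\cT_\lda Z=Z\quad\mbox{on the spheres }e^{j\ell}\pa B_\lda(e_1).
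\]
In cylindrical coordinates, this is a Dirichlet problem for $\Delta_\Sigma+a\pa_\rho-\mu$ on a compact manifold with boundary, with a Lipschitz right side. It has a unique $C^2$ solution and obeys the maximum principle. The operator $\cT_\lda$ is linear.

\begin{lem}\label{lem:barrier}
There are $\delta,\lda_0>0$ such that the following holds for $0<\lda\le\lda_0$. Let $W$ and $U$ be smooth, positive and periodic, with $-\Delta W\ge0$ and $-\Delta U=W^p$. Then
\[
0<(\cT_\lda W)^p<-\Delta\cT_\lda U\quad\mbox{in the interior of }\mathcal X,\qquad \cT_\lda U(-e_1)\le C\lda^{n-2}U(e_1).
\]
\end{lem}

\begin{proof}
Let $Z$ be smooth, positive, periodic and superharmonic, and let $I_Z=\min_{\overline B_\delta}\hat Z$. From $\hat Z=\mathsf P\hat Z+\mathsf G\nu$ and \eqref{eq:green},
\[
0<\cK Z\le\hat Z\quad\mbox{in }B_1,\qquad M\le\int_{B_{4\delta}}\nu\le C\delta^{n-2}I_Z .
\]
We also have
\begin{equation}\label{eq:inner}
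\cK Z\le C(\chi\hat Z+I_Z)\quad\mbox{in }\overline B_{2\delta}.
\end{equation}
Indeed, on this ball $M\mathsf G\varrho\le CI_Z$. Harnack's inequality gives the same bound for $\mathsf P\hat Z$ and for the potential of the part of $\nu$ outside $B_{4\delta}$. For the part inside $B_{4\delta}$, the inequality $\chi(z')\le C\chi(z)+C(|z-z'|/\delta)^{n-2}$ gives
\[
\mathsf G(z,z')\chi(z')\le C\chi(z)\mathsf G(z,z')+C\delta^{2-n},
\]
and \eqref{eq:inner} follows.

By periodicity it suffices to work in $\mathcal F=\mathcal X\cap\{e^{-\ell/2}\le|x|\le e^{\ell/2}\}$, where $|z|\ge\lda/C$. For $x\in\mathcal F$ and $j\ne0$, the point $z$ associated with $e^{j\ell}x$ has modulus at most $C\lda\min(1,e^{-j\ell})<\delta$. Summing \eqref{eq:inner} and \eqref{eq:S0} over these $j$, we get
\[
0\le S-S_0\le C\lda^{n-2}I_Z,\qquad 0\le-\Delta(S-S_0)\le C_\delta\lda^nI_Z\quad\mbox{in }\mathcal F .
\]
The maximum principle gives $0<\cT_\lda Z\le S$. Hence
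\begin{equation}\label{eq:far}
|z|^{2-n}\cT_\lda Z\le C(\chi\hat Z(z)+I_Z)\quad\mbox{in }\mathcal F\cap\{|z|\le2\delta\}.
\end{equation}
At $x=-e_1$ we have $|z|=\lda/2$ and $\chi=0$. Taking $Z=U$ gives the last assertion of the lemma.

The function $\cT_\lda Z-S_0$ vanishes on $|z|=1$. On the annulus $\frac12\le|z|\le1$ we have $-\Delta_x(1-|z|^{n-1})\ge\lda^{-2}/C$. So $C_\delta\lda^{n-2}I_Z(1-|z|^{n-1})$ is an upper barrier for $\cT_\lda Z-S_0$ there. Also $I_Z\le C_\delta\min_{\overline B_1}\hat Z$, since $\hat Z$ is positive and superharmonic in $B_2$. Together with $\cT_\lda Z\le S$, these bounds give
\begin{equation}\label{eq:near}
|z|^{2-n}\cT_\lda Z\le\hat Z(z)\big(1+C_\delta\lda^{n-2}(1-|z|)\big)\quad\mbox{in }\mathcal F\cap\{|z|\ge2\delta\}.
\end{equation}

For $Z=U$ we have $\nu=\lda^2\hat W^p$ and $M\ge\lda^2|B_\delta|I_W^p$. So \eqref{eq:S0} gives
\[
-\Delta\cT_\lda U\ge|z|^{n+2}\Big(\chi\hat W^p+\kappa_0|B_1|\,I_W^p\,\mathbf 1_{\{|z|\le2\delta\}}\Big)\quad\mbox{in }\mathcal F.
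\]
On the other hand,
\[
(\cT_\lda W)^p=|z|^{n+2}\,|z|^\tau\big(|z|^{2-n}\cT_\lda W\big)^p .
\]
By \eqref{eq:far}, the desired inequality holds for $|z|\le2\delta$ once $\delta$ is small. Fix such a $\delta$. By \eqref{eq:near}, it holds for $2\delta\le|z|<1$ once $pC_\delta\lda_0^{n-2}<\tau$.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Decrease $\lda_0$ so that $C\lda_0^{n-2}\le1/2$ in Lemma \ref{lem:barrier}, and take $\lda=\lda_0$. Let $W_0$ be a smooth positive periodic superharmonic function that is harmonic in $\mathcal X$. It is obtained by solving Poisson's equation with a nonnegative source supported in the removed balls. Let $u_0=W_0^p$ and $W=u^m$.

By the maximum principle, $W_t\le0$. So $W$ stays superharmonic, and the weak Harnack inequality gives
\begin{equation}\label{eq:weakharnack}
\int_{\Sigma_\ell}w\le C\min_{\Sigma_\ell}w .
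\end{equation}
With \eqref{eq:minmax}, this shows that $w\to0$ as $t\to T^*$ in $L^q(\Sigma_\ell)$, for every $q<\infty$. Let $U$ be the periodic solution of $-\Delta U=W^p$. Then $U_t=-W$ and $U=\int_t^{T^*}W$.

The function $Z=\cT_\lda U-U$ vanishes on the spheres. By Lemma \ref{lem:barrier}, in the interior of $\mathcal X$,
\begin{equation}\label{eq:compare}
Z_t=W-\cT_\lda W>(-\Delta U)^m-(-\Delta\cT_\lda U)^m=b(x,t)\Delta Z,
\end{equation}
with $b$ positive and continuous up to the spheres. Since $W_0$ is harmonic in $\mathcal X$, we have $W_0\le\cT_\lda W_0$. Lemma \ref{lem:barrier} then gives $-\Delta Z\ge0$ at $t=0$, and so $Z(\cdot,0)\ge0$. By \eqref{eq:compare}, $U\le\cT_\lda U$ for all $t<T^*$. Thus
\[
\int_t^{T^*}W(-e_1,t')\,\ud t'\le\frac12\int_t^{T^*}W(e_1,t')\,\ud t'\quad\mbox{for all }t<T^*,
\]
which proves the first assertion.

Suppose that the second assertion fails, so that $v\le C$. Choose $q\ge2$ with $\frac{q+k}q\le\frac n{n-2}$. Multiplying \eqref{eq:w} by $w^{q-1}$ and using the Sobolev inequality, we get $\frac{\ud}{\ud t}\|w\|_{L^{q+k}}^k\le-1/C$. Hence $\|v\|_{L^{q+k}}\ge1/C$. The upper bound on $v$ and \eqref{eq:weakharnack} now give $v\ge1/C$. So the compact set $\Omega$ of Section \ref{sec:reform} is defined.

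For $\bar v\in\Omega$, the function $\bar W=|x|^{-\alpha}\bar v$ is superharmonic. Let $\bar U$ be the periodic solution of $-\Delta\bar U=\bar W^p$. Consider the set of $\lda\in(0,\lda_0]$ such that $\bar U\le\cT_\lda\bar U$ for all $\bar v\in\Omega$. It contains $\lda_0$.

Identify the domains $\mathcal X$ for nearby $\lda$ by diffeomorphisms. By elliptic estimates, $\cT_\lda\bar U$ then depends continuously on $(\lda,\bar v)$ in $C^1$ up to the boundary. So our set is closed in $(0,\lda_0]$. If $\lda$ belongs to it, apply \eqref{eq:compare} to the solutions lying in $\Omega$. The strong maximum principle and the Hopf lemma show that $\cT_\lda\bar U-\bar U$ is positive in the interior and has a positive inner normal derivative. As $\Omega$ is compact, the set is also open in $(0,\lda_0]$.

The set is therefore all of $(0,\lda_0]$. By Lemma \ref{lem:barrier}, $\bar U(-e_1)\le C\lda^{n-2}\bar U(e_1)$ for arbitrarily small $\lda$. This contradicts $\bar U>0$.
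\end{proof}

\end{document}
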